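\documentclass[12pt,reqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\L}{\mathcal L}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ba}{\mathbf a}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Propagation of chaos and linear response for mean-field coupled intermittent maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ intermittent maps which are weakly coupled through their mean field. The coupling may change the order of the neutral fixed point. For every order $\gamma<1$ we prove propagation of chaos uniformly in time: the mean-square deviation of the mean field from its thermodynamic limit is of exact order $1/N$ at all times. No noise is added. The finite system has a unique absolutely continuous invariant probability measure (a.c.i.m.), and its marginals converge as $N\to\infty$. The stationary fluctuations of the mean field are asymptotically Gaussian, with a covariance determined by the correlations and the linear response of a single map. We also show that the equilibrium of the limit equation is differentiable in the coupling strength, which answers a question of Bahsoun and Korepanov. The proofs carry out the cone and telescoping argument of Dragi\v cevi\'c, Gonz\'alez-Tokman and Sedro in dimension $N$, with constants independent of $N$.
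\end{abstract}

\section{Introduction}

Globally coupled maps are systems of $N$ chaotic units, each of which feels the others through an empirical average called the mean field. As $N\to\infty$, the distribution of the units evolves under a nonlinear, self-consistent transfer operator. Most of the rigorous theory concerns this operator; see the review~\cite{T2}. Simulations, on the other hand, are run at finite $N$ and for long times. Kaneko~\cite{Ka} observed that the mean-square deviation of the mean field does not always decay like $1/N$. It is therefore a basic problem to decide when the limit equation describes the finite system for all times. Estimates obtained by following orbits deteriorate exponentially, and give nothing beyond times of order $\log N$.

For uniformly expanding units, J\"arvenp\"a\"a~\cite{Ja} proved convergence of the SRB measures as $N\to\infty$ in the analytic, weakly coupled case, and Tanzi~\cite{T1} proved propagation of chaos for finite times. Gaussian fluctuations around the mean-field limit were recently studied by Cheng~\cite{Ch}. Tenaglia and Tanzi~\cite{TT} obtained propagation of chaos uniformly in time for maps with additive noise whose density is bounded below. The difficulty of the deterministic problem is pointed out in~\cite[Remark 9.6]{Ma}.

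For intermittent units, such as the Liverani--Saussol--Vaienti (LSV) maps~\cite{LSV}, there is no spectral gap. Bahsoun and Korepanov~\cite{BK} showed that the weakly coupled \emph{limit} equation has a unique equilibrium density, which attracts all densities. They asked whether it is differentiable in the coupling strength. We are not aware of any published result on the long-time behavior of the finite system behind their equation.

The purpose of this paper is to settle both problems. We consider
\begin{equation}\label{system}
x_i(t+1)=T_{\epsilon m(x(t))}(x_i(t)),\qquad m(x)=\frac1N\sum_{j=1}^N\phi(x_j),\qquad 1\le i\le N,
\end{equation}
where $(T_\theta)$ is a family of intermittent maps. The limit equation is
\begin{equation}\label{limit}
h_{t+1}=\L_{\theta_t}h_t,\qquad \theta_t=\epsilon\int\phi\,h_t\,dx,
\end{equation}
where $\L_\theta$ is the transfer operator of $T_\theta$. Suppose that the $x_i(0)$ are independent with a regular density $h_0$. Our main result, Theorem~\ref{thm:chaos}, gives
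\[
\sup_{N\ge1}\ \sup_{t\ge0}\ \Big|\,N\,\E\Big|m(x(t))-\int\phi\,h_t\Big|^2-\Var_{h_t}\phi\,\Big|\le C|\epsilon|
\]
for small $\epsilon$. It also bounds the total variation distance between the law of $n$ units and $h_t^{\otimes n}$ by $C|\epsilon|n/\sqrt N$. The result holds for every order $\gamma<1$ of the neutral point, including the range $\gamma\ge1/2$ of nonsummable correlations, and it covers the main example of~\cite{BK}. The same estimates hold for the unique a.c.i.m.\ of~\eqref{system} (Corollary~\ref{cor:stat}), whose fluctuations are identified in Theorem~\ref{thm:clt}. The question of~\cite{BK} is answered in Theorem~\ref{thm:LR}.

Our starting point is the proof of linear response for sequential LSV maps by Dragi\v cevi\'c, Gonz\'alez-Tokman and Sedro~\cite{DGS}, which builds on Baladi and Todd~\cite{BT} and Lepp\"anen~\cite{L}. That proof uses cones of densities which are invariant for all parameters at once. The parameter derivative of the transfer operator takes these cones to regular functions of zero mean, so a telescoping sum can be controlled by sequential loss of memory~\cite{KL}. We apply this scheme to the parameter sequence $\epsilon m(x(t))$, which is produced by the very orbit on which it acts.

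Two new ingredients are needed. The first is a cone on $[0,1]^N$ whose constants do not depend on $N$ (Proposition~\ref{prop:cone}). It allows us to apply one-dimensional loss of memory along coordinate lines. The conditional density on such a line may be concentrated near the neutral point, so the resulting rate is not uniform. The second ingredient expresses this rate as an empirical average over the units, and shows that the average is summable in time up to an error $O(1/N)$ (Lemmas~\ref{lem:pert} and~\ref{lem:conc}). Working one coordinate at a time is an idea from the theory of coupled maps~\cite{KeL,T1}, and measuring observables by their coordinate oscillations goes back to Dobrushin.

The paper has the following structure. Section~\ref{S:cones} constructs the cones and the a.c.i.m. Section~\ref{S:LR} contains the perturbation estimate and linear response. Section~\ref{S:chaos} proves propagation of chaos, and Section~\ref{S:clt} treats fluctuations.

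\paragraph{Convention.} The letter $C$ denotes a constant which may vary from line to line, and which never depends on $N$, on time or on $\epsilon$. The threshold $\epsilon_0>0$ is decreased finitely many times. We write $D=x\partial_x$ and $D_j=x_j\partial_{x_j}$. Integrals are taken with respect to Lebesgue measure unless stated otherwise.

\section{Existence and uniqueness of the invariant density}\label{S:cones}

\subsection{Preliminaries}

Let $H$ be a separable real Hilbert space and $B=\{\theta\in H:|\theta|<2\theta_0\}$. Let $\phi\colon[0,1]\to H$ be of class $C^3$ with $|\phi|\le1$. For $\theta\in B$, the map $T_\theta\colon[0,1]\to[0,1]$ has $q+1\ge2$ increasing onto branches. Their inverses $g_a=g_a(\cdot,\theta)$ satisfy
\[
g_0(0)=0,\qquad g_a(1)=g_{a+1}(0),\qquad g_q(1)=1,
\]
and are jointly $C^3$ on $(0,1]\times B$. We fix $0<\gamma_-<\gamma_+<1$ such that
\begin{equation}\label{window}
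\gamma_++2\beta<1,\qquad\text{where }\beta:=\gamma_+-\gamma_-,
\end{equation}
and a function $\gamma\colon B\to[\gamma_-,\gamma_+]$. Put $\omega_0=x^{\gamma(\theta)}$, and $\omega_a=1$ for $a\ge1$. We assume the following, for some $c\in(0,1]$.
\begin{itemize}
\item[(H1)] $c\le g_a'\le1$ and $Dg_a/g_a\le1-c\,\omega_a$ for all $a$.
\item[(H2)] For $a\ge1$, the derivatives of $g_a$ in $(x,\theta)$ of order at most $3$ are bounded.
\item[(H3)] The function $u=\log(g_0/x)$ satisfies $|D^ju|\le Cx^{\gamma(\theta)}$ for $0\le j\le3$, and $|D^j\partial_\theta^lu|\le Cx^{\gamma_-}$ for $l\ge1$, $j+l\le3$.
\end{itemize}

\begin{remark}\label{rem:examples}
Let $\gamma_*\in(0,1)$ be arbitrary. For small $\theta_0$, the assumptions hold for the LSV maps with parameter $\gamma_*+\theta$, $\theta\in\R$. They also hold for
\[
T_\theta(y)=y+y^{1+\gamma_*+\theta_1}+y^2(1-y)\theta_2(y)\mod1,
\]
where $\theta_1\in\R$ and $\theta_2$ lies in the Sobolev space $H^5(0,1)$.

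Indeed, take $\gamma_\pm$ close to $\gamma_*$, and then $\theta_0$ so small that $\inf\gamma>\gamma_-$ and $\sup\gamma\le\gamma_+$. Condition (H2) is clear. On the first branch $yT'-T\asymp y^{1+\gamma}$, and (H1) follows by direct computation. For (H3), differentiate the identity $u+\log(T(xe^u)/(xe^u))=0$. The operator $D$ preserves the order $x^\gamma$, and each $\partial_\theta$ costs at most a factor $1+|\log x|$.

Constant $\theta_2$ and $\phi(y)=(\sin2\pi y,\cos2\pi y)$ give the main example of~\cite{BK}. General $\theta_2$ allows all pair interactions $\frac\epsilon N\sum_jx_i^2(1-x_i)K(x_i,x_j)$ with $K$ smooth.
\end{remark}

By (H1) and (H3), $c\le1+Du\le1-cx^{\gamma_+}$ and $u(0^+)=0$. Hence
\begin{equation}\label{gbar}
g_0(x,\theta)\le\bar g(x):=xe^{-cx^{\gamma_+}},\qquad \bar g^{\,j}(x)\le(x^{-\gamma_+}+c\gamma_+j)^{-1/\gamma_+}.
\end{equation}
Also $g_a\ge c$ for $a\ge1$. As in~\cite{BT,DGS}, set $X_a=(\partial_\theta T_\theta)\circ g_a=-\partial_\theta g_a/g_a'$. Then
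\[
\log g_0'=u+\log(1+Du),\qquad X_0=-\frac{x\,\partial_\theta u}{1+Du}.
\]
Thus $D\log g_0'$ and $D^2\log g_0'$ are $O(\omega_0)$. The function $X_0/x$ and its derivatives in $(D,\partial_\theta)$ of order at most $2$ are $O(x^{\gamma_-})$.

We call a map $F$ of $[0,1]^N$ \emph{admissible} if
\[
F(x)_i=T_{\theta^\circ+\epsilon'm(x)}(x_i),\qquad|\theta^\circ|\le\theta_0,\quad|\epsilon'|\le\epsilon_0\le\theta_0/2.
\]
This includes~\eqref{system}, and the single maps $T_\theta$ with $|\theta|\le\theta_0$ (take $N=1$, $\epsilon'=0$). Given $\ba\in\{0,\dots,q\}^N$ and $y\in[0,1]^N$, the equation
\begin{equation}\label{implicit}
\theta=\theta^\circ+\frac{\epsilon'}N\sum_i\phi(g_{a_i}(y_i,\theta))
\end{equation}
has a unique solution $\theta_\ba(y)$, by the contraction principle. The inverse branches of $F$ are therefore the maps $g_\ba(y)=(g_{a_i}(y_i,\theta_\ba(y)))_i$. Put $M=\frac1N\sum_i\phi'(g_{a_i})\otimes\partial_\theta g_{a_i}$. This is a finite rank operator on $H$, bounded in trace norm. Differentiating~\eqref{implicit} gives
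\begin{equation}\label{dtheta}
\partial_{y_j}\theta_\ba=\frac{\epsilon'}N(I-\epsilon'M)^{-1}\phi'(g_{a_j})\,g_{a_j}'.
\end{equation}
By the identity $\det(I+AA')=\det(I+A'A)$, the Jacobian of $g_\ba$ is
\begin{equation}\label{jac}
J_\ba=\det(I-\epsilon'M)^{-1}\prod_ig_{a_i}'.
\end{equation}
The transfer operator of $F$ is $\L_F\rho=\sum_\ba\rho_\ba$, where $\rho_\ba=(\rho\circ g_\ba)J_\ba$.

\begin{lemma}\label{lem:dist}
Let $G_i=\log(g_\ba)_i$ and $\omega^j=\omega_{a_j}(y_j,\theta_\ba(y))$. If $\epsilon_0$ is small, then for all $j,l$,
\begin{gather}
\sum_i|D_jG_i|\le1-\tfrac c2\omega^j,\qquad|D_j\log J_\ba|\le C\omega^j,\label{d1}\\
\sum_i|D_lD_jG_i|+|D_lD_j\log J_\ba|\le C(\omega^j+\omega^l),\label{d2}\\
|D_j(m\circ g_\ba)|+|D_lD_j(m\circ g_\ba)|\le Cy_j/N.\label{d3}
\end{gather}
If $a_j\ge1$, then the left-hand sides in~\eqref{d1}, and that of~\eqref{d2} with $l=j$, are at most $Cy_j$.
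\end{lemma}

\begin{proof}
The functions $\phi\circ g_a$ and $\phi'(g_a)\otimes\partial_\theta g_a$ (the latter in trace norm) have bounded derivatives in $(D,\partial_\theta)$ of order at most $2$. Those derivatives which contain a $D$ are $O(y)$. By~\eqref{dtheta}, $|D_j\theta_\ba|\le C|\epsilon'|y_j/N$, and hence $D_lM=O(1/N)$. Differentiating~\eqref{dtheta} once more, we get
\begin{equation}\label{d4}
|D_j\theta_\ba|+|D_lD_j\theta_\ba|\le C|\epsilon'|y_j/N.
\end{equation}
The chain rule now gives~\eqref{d3}. It gives the same bound for $M$, and so for $\log\det(I-\epsilon'M)$.

Next, $D_jG_i=\delta_{ij}Dg_{a_j}/g_{a_j}+\langle\partial_\theta\log g_{a_i},D_j\theta_\ba\rangle$. By (H1) and~\eqref{d4},
\[
\sum_i|D_jG_i|\le1-c\omega^j+C\epsilon_0y_j.
\]
Since $y_j\le\omega^j$, the first estimate in~\eqref{d1} follows.

For the other estimates, differentiate $\log g_{a_i}$ and $\log g_{a_i}'$, and sum over $i$. The terms in which $\theta_\ba$ is not differentiated occur only for $i=j$. They are $O(\omega^j)$, and $O(y_j)$ if $a_j\ge1$. Each remaining term is a bounded quantity times a derivative of $\theta_\ba$. By~\eqref{d4}, their sum is $O(y_j)$ for first derivatives and $O(y_j+y_l)$ for second derivatives.
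\end{proof}

\subsection{Cones}

For $b_0,b_1,b_2\ge1$, let $\C_N$ be the convex cone of nonnegative integrable functions $\rho$ on $(0,1]^N$, with locally Lipschitz first derivatives, such that
\begin{gather}
|D_j\rho|\le b_1\rho,\qquad|D_lD_j\rho|\le b_2\rho\quad\text{a.e., for all }j,l,\label{c1}\\
\int_{\{x_i\le r_i\text{ for }i\in I\}}\rho\le\prod_{i\in I}\big(b_0r_i^{1-\gamma_+}\big)\int\rho\quad\text{for all }I\subset\{1,\dots,N\},\ r_i\in(0,1].\label{c2}
\end{gather}
Let $\D_N$ be the set of probability densities in $\C_N$. For $N=1$ these are the usual conditions of~\cite{BT,DGS,BK}. The product form of~\eqref{c2} will serve as a substitute for independence.

\begin{proposition}\label{prop:cone}
There are arbitrarily large $b_0$, $b_1$ and $b_2\ge b_1^2$, independent of $N$, such that $\L_F\C_N\subset\C_N$ for every admissible $F$. Moreover, if $\rho\in\C_N$, then each $\rho_\ba$ satisfies~\eqref{c1}, and
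\begin{equation}\label{flat}
|D_j\rho_\ba|+|D_j^2\rho_\ba|\le Cy_j\rho_\ba\qquad\text{whenever }a_j\ge1.
\end{equation}
\end{proposition}

\begin{proof}
In this paragraph $C$ does not depend on $b_0,b_1,b_2$. Take $b_1\ge4C/c$. Suppose that $\rho\ge0$ and $\max_i|D_i\rho|\le b_1\rho+E$ for some function $E\ge0$. By the chain rule and~\eqref{d1},
\begin{equation}\label{LY}
|D_j\rho_\ba|\le\big(1-\tfrac c4\omega^j\big)b_1\rho_\ba+\big(1-\tfrac c2\omega^j\big)E_\ba.
\end{equation}
With $E=0$, this gives the first bound in~\eqref{c1}. For $\rho\in\C_N$, \eqref{d1} and~\eqref{d2} give
\[
\frac{|D_lD_j\rho_\ba|}{\rho_\ba}\le b_2\big(1-\tfrac c2\omega^j\big)\big(1-\tfrac c2\omega^l\big)+Cb_1(\omega^j+\omega^l).
\]
This is at most $b_2$ if $b_2\ge4Cb_1/c$. The last assertion of Lemma~\ref{lem:dist} gives~\eqref{flat}.

It remains to verify~\eqref{c2}. Assume $\int\rho=1$. If $a_j\ge1$, then $|\partial_{y_j}\log\rho_\ba|\le C$ by~\eqref{flat}. Therefore
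\[
\int_0^{r_j}\rho_\ba\,dy_j\le Cr_j\int_0^1\rho_\ba\,dy_j.
\]
Fix $I'\subset I$, and consider those $\ba$ for which $\{i\in I:a_i\ge1\}=I'$. We use the last inequality for each $j\in I'$. For $i\in I\setminus I'$, the conditions $a_i=0$ and $y_i\le r_i$ imply $x_i\le\bar g(r_i)$. The total contribution of these $\ba$ to the integral in~\eqref{c2} is thus at most
\[
\prod_{j\in I'}Cr_j\prod_{i\in I\setminus I'}b_0\bar g(r_i)^{1-\gamma_+}.
\]
Summing over $I'$ gives $\prod_{i\in I}\big(Cr_i+b_0\bar g(r_i)^{1-\gamma_+}\big)$. By~\eqref{gbar}, $\bar g(r)^{1-\gamma_+}\le r^{1-\gamma_+}-c'r$ for some $c'>0$. So it suffices to take $b_0\ge C/c'$.
\end{proof}

We fix such constants, and from now on $C$ and $\epsilon_0$ may depend on them.

\begin{remark}\label{rem:cone}
Any given positive density in $C^2[0,1]$ belongs to $\D_1$ if the constants are chosen large enough. If $h\in\D_1$, then $h\le Cx^{-\gamma_+}$ and $h^{\otimes N}\in\D_N$. On each cube $[r,1]^N$, the elements of $\D_N$ are uniformly bounded together with two derivatives, and their mass outside the cube is at most $Nb_0r^{1-\gamma_+}$. Hence $\D_N$ is compact in $L^1$, and $L^1$ convergence in $\D_N$ implies local $C^1$ convergence. Every element of $\D_N$ is strictly positive.
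\end{remark}

\subsection{Existence and uniqueness of the a.c.i.m.}

\begin{proposition}\label{prop:acim}
Every admissible $F$ has a unique a.c.i.m. It is ergodic, and its density $\rho_*$ belongs to $\D_N$. For every $\rho\in\D_N$, the averages $\frac1n\sum_{t<n}\L_F^t\rho$ converge to $\rho_*$ in $L^1$.
\end{proposition}

\begin{proof}
By compactness and convexity of $\D_N$, the averages have limit points in $\D_N$, and these are invariant. Let $\rho_*$ be one of them. Since $\rho_*>0$, Poincar\'e recurrence holds Lebesgue almost everywhere.

Put $\Lambda(y)=1-\frac c2\min_jy_j$. Let $\psi\ge0$ be smooth and compactly supported, and let $E=\max_j|D_j\psi|$. Summing~\eqref{LY} over $\ba$ and iterating, we obtain
\[
|D_j\L_F^n\psi|\le b_1\L_F^n\psi+\L_F^n\Big(E\prod_{t=1}^n\Lambda\circ F^t\Big).
\]
By recurrence the product tends to zero almost everywhere, so the last term tends to zero in $L^1$.

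Now let $\rho'$ be any invariant density. Then $\|\L_F^n\psi-\rho'\|_{L^1}\le\|\psi-\rho'\|_{L^1}$. Letting $n\to\infty$ and $\psi\to\rho'$, we find that $|D_j\rho'|\le b_1\rho'$ in the sense of distributions. Thus $\rho'$ is locally Lipschitz and strictly positive. Apply this to the normalization of $\mathbf 1_A\rho_*$, where $A$ is an invariant set of positive measure. It follows that $A$ has full measure. This proves ergodicity, hence uniqueness, and hence convergence of the averages.
\end{proof}

We write $\mu_N$ for the a.c.i.m.\ of~\eqref{system}, and $h(\theta)\in\D_1$ for the invariant density of $T_\theta$.

\section{Statistical stability and linear response}\label{S:LR}

For $k\ge0$, set
\[
r_k=(k+1)^{-1/\gamma_+},\qquad w_k(x)=x^{\gamma_-}\min\{1,r_k/x\},\qquad\alpha=\frac{1-\beta}{\gamma_+}-1>0.
\]
Below, $U$ is an arbitrary composition of $k$ maps $T_\theta$ with $|\theta|\le\theta_0$, and $\L_U$ is its transfer operator. We let $U$ act on $[0,1]^N$ coordinate by coordinate.

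The following loss of memory is due to Korepanov and Lepp\"anen~\cite{KL}; see also~\cite[Section 3]{BK}. A short proof under our assumptions is given in Subsection~\ref{pf:memory}.

\begin{lemma}\label{lem:memory}
If $\psi$ is locally Lipschitz on $(0,1]$, $|\psi|\le1$ and $|D\psi|\le1$, then $\|\L_U(\psi-\int\psi)\|_{L^1}\le Cr_k$.
\end{lemma}

Observe that $w_k\le2\sum_{n\ge0}w_k(2^{-n})\mathbf 1_{[0,2^{-n}]}$, and that
\[
\sum_{n\ge0}w_k(2^{-n})2^{-n(1-\gamma_+)}=\sum_{n\ge0}2^{n\beta}\min\{2^{-n},r_k\}\le Cr_k^{1-\beta}=C(k+1)^{-1-\alpha}.
\]
So by~\eqref{c2} there is a constant $C_1$ such that
\begin{equation}\label{moments}
\int\rho\prod_{i\in I}w_k(x_i)\le\big(C_1(k+1)^{-1-\alpha}\big)^{|I|}\qquad\text{for all }\rho\in\D_N\text{ and all }I.
\end{equation}

The next lemma is our $N$-dimensional counterpart of the estimate in~\cite{DGS} for one term of the telescoping sum.

\begin{lemma}\label{lem:pert}
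Let $\Delta=v+\epsilon m$, where $v\in H$ and $|\epsilon|\le\epsilon_0$. Suppose that the maps $F^\lambda(x)_i=T_{\theta^\circ+\lambda\Delta(x)}(x_i)$, $0\le\lambda\le1$, are admissible. Let $x$ be a random point with density $\rho\in\D_N$, and let $\rho^\lambda$ be the density of $y=F^\lambda(x)$.

Let $\Psi,\Omega_1,\dots,\Omega_N$ be bounded Borel functions such that $|\Psi(z)-\Psi(z')|\le\Omega_i(z)$ whenever $z$ and $z'$ differ only in the $i$-th coordinate. Then $\lambda\mapsto\E\Psi(Uy)$ is absolutely continuous with derivative $\int\Psi\circ U\,\partial_\lambda\rho^\lambda$, and for every $\lambda$,
\[
\Big|\int\Psi\circ U\,\partial_\lambda\rho^\lambda\Big|\le C\,\E\Big[\Big(|\Delta(x)|+\frac{|\epsilon|}N\Big)\sum_{i=1}^Nw_k(y_i)\,\Omega_i(Uy)\Big].
\]
\end{lemma}

\begin{proof}
We use the notation $g_\ba,\theta_\ba,\rho_\ba$ for the map $F^\lambda$, and put $\Delta_\ba=\Delta\circ g_\ba$. The continuity equation on each branch reads
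\[
\partial_\lambda\rho_\ba=-\sum_i\psi_{\ba,i},\qquad\psi_{\ba,i}=\partial_{y_i}P_{\ba,i},\qquad P_{\ba,i}=\rho_\ba\,\langle X_{a_i}(y_i,\theta_\ba),\Delta_\ba\rangle.
\]
Fix $i$ and the coordinates $y_j$, $j\ne i$, outside a null set, and regard everything as a function of $y_i$. By~\eqref{d3}, the quantity $|\Delta_\ba|+|\epsilon|/N$ is comparable along this line to its infimum $K_\ba$. We now use~\eqref{d3}, \eqref{d4}, Proposition~\ref{prop:cone} and the bounds on $X_a$. If $a_i=0$, we write $\psi_{\ba,i}=(1+D_i)(P_{\ba,i}/y_i)$. If $a_i\ge1$, we write $\psi_{\ba,i}=y_i^{-1}D_iP_{\ba,i}$ and apply~\eqref{flat}. This gives
\begin{equation}\label{psibound}
|\psi_{\ba,i}|+|D_i\psi_{\ba,i}|\le\begin{cases}CK_\ba\,y_i^{\gamma_-}\rho_\ba&\text{if }a_i=0,\\CK_\ba\,\rho_\ba&\text{if }a_i\ge1.\end{cases}
\end{equation}
In particular, $\partial_\lambda\rho^\lambda$ is integrable in $(y,\lambda)$. The first assertion follows from Fubini's theorem.

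\emph{Step 1: $\psi_i:=\sum_\ba\psi_{\ba,i}$ has zero integral on the line.} By~\eqref{jac},
\[
P_{\ba,i}=-(\rho\circ g_\ba)\,\langle\partial_\theta g_{a_i},\Delta_\ba\rangle\,\det(I-\lambda\epsilon M)^{-1}\prod_{j\ne i}g_{a_j}'.
\]
We have $g_a(1,\theta)=g_{a+1}(0,\theta)$ for all $\theta$. Hence every factor, and $\theta_\ba$ itself, takes the same value at $(a_i,y_i)=(a,1)$ as at $(a+1,0)$. These boundary terms cancel. The term at $(q,1)$ vanishes because $g_q(1,\theta)=1$. The term at $(0,0)$ vanishes because $X_0=O(y_i^{1+\gamma_-})$, while $y_i\rho_\ba\le C\int\rho_\ba\,dy_i<\infty$ by~\eqref{c1}.

\emph{Step 2: loss of memory on the line.} We claim that
\begin{equation}\label{line}
\Big\|\L_U\Big(\psi_{\ba,i}-\int\psi_{\ba,i}\,dy_i\Big)\Big\|_{L^1}\le CK_\ba\int w_k(y_i)\rho_\ba\,dy_i.
\end{equation}
If $a_i\ge1$, then $\rho_\ba$ is comparable to a constant on the line. Since $\int w_k\ge r_k/C$, the claim follows from Lemma~\ref{lem:memory}.

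If $a_i=0$, take a partition of unity $(\chi_n)_{n\ge0}$ on $(0,1]$, with $\chi_n$ supported in $[2^{-n-1},2^{-n+1}]$ and $|D\chi_n|\le C$. By~\eqref{psibound} and~\eqref{c1}, both $\chi_n\psi_{\ba,i}$ and $D_i(\chi_n\psi_{\ba,i})$ are bounded by $S_n=CK_\ba2^{-n\gamma_-}\rho_\ba(2^{-n})$. By Lemma~\ref{lem:memory} and the trivial $L^1$ bound, this piece contributes at most $CS_n\min\{r_k,2^{-n}\}$. The latter is at most
\[
CK_\ba\int_{2^{-n-1}}^{2^{-n}}w_k\rho_\ba\,dy_i.
\]
Summing over $n$ proves~\eqref{line}.

\emph{Step 3: conclusion.} On the line, $\Psi\circ U=\chi\circ U(y_i)$ for a function $\chi$ of one variable. By Step 1 we may subtract any constant from $\chi$. Therefore
\[
\Big|\int\Psi\circ U\,\psi_i\,dy_i\Big|\le\inf_{y_i}\Omega_i(Uy)\,\|\L_U\psi_i\|_{L^1}\le C\sum_\ba\int\Omega_i(Uy)\,K_\ba\,w_k(y_i)\,\rho_\ba\,dy_i.
\]
Integrate over the other coordinates and sum over $i$.
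\end{proof}

Let $\dot\L_\theta h=-\big(\sum_aX_a\,(h\circ g_a)\,g_a'\big)'$ be the derivative of $\L_\theta h$ in $\theta$. It is an $H$-valued function, and we write $\dot\L_\theta h[v]=\langle\dot\L_\theta h,v\rangle$. Lemma~\ref{lem:pert} with $N=1$ and $\epsilon=0$, together with~\eqref{moments}, gives
\begin{equation}\label{kernel}
\|\L_U\dot\L_\theta h[v]\|_{L^1}\le C|v|(k+1)^{-1-\alpha}\qquad\text{for }h\in\D_1,\ |\theta|<\theta_0.
\end{equation}
We set $R_\theta v=\sum_{k\ge0}\L_\theta^k\dot\L_\theta h(\theta)[v]$ and $\Gamma_\theta v=\int\phi\,R_\theta v$.

\begin{theorem}\label{thm:LR}
For $|\epsilon|<\epsilon_0$, equation~\eqref{limit} has a unique stationary density $h^\epsilon$. It belongs to $\D_1$, and $\epsilon\mapsto h^\epsilon$ is of class $C^1$ as a map into $L^1$. Writing $\theta^\epsilon=\epsilon\int\phi\,h^\epsilon$, we have
\[
\partial_\epsilon h^\epsilon=R_{\theta^\epsilon}\,(I-\epsilon\Gamma_{\theta^\epsilon})^{-1}\int\phi\,h^\epsilon.
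\]
\end{theorem}

\begin{proof}
By~\eqref{kernel}, the series $\sum_k\L_{\theta+v}^k(\L_{\theta+v}-\L_\theta)h(\theta)$ converges in $L^1$. So $\L_{\theta+v}^nh(\theta)$ converges, and its limit must be $h(\theta+v)$. Thus
\begin{equation}\label{telescope}
h(\theta+v)-h(\theta)=\sum_{k\ge0}\int_0^1\L_{\theta+v}^k\dot\L_{\theta+\lambda v}h(\theta)[v]\,d\lambda.
\end{equation}
In particular, $\|h(\theta+v)-h(\theta)\|_{L^1}\le C|v|$.

For $h\in\D_1$ we have $|\dot\L_\theta h|\le Cx^{-\beta}$. By Remark~\ref{rem:cone} and dominated convergence, $(\theta,h)\mapsto\dot\L_\theta h$ is continuous into $L^1([0,1];H)$. On this space the operators $\L_\theta$ are contractions, and they are strongly continuous in $\theta$, as one sees on continuous functions. Hence $\L_{\theta'}^k\dot\L_{\theta''}h(\theta)$ is continuous in $(\theta,\theta',\theta'')$ as an operator from $H$ to $L^1$. By~\eqref{kernel} and~\eqref{telescope}, $\theta\mapsto h(\theta)$ is of class $C^1$, with uniformly bounded derivative $R_\theta$.

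By Proposition~\ref{prop:acim}, the stationary densities of~\eqref{limit} are exactly the $h(\theta)$ with $\theta=\epsilon\int\phi\,h(\theta)$. For small $\epsilon_0$, the right-hand side is a contraction of the ball $|\theta|\le\epsilon_0$. The implicit function theorem completes the proof.
\end{proof}

\begin{remark}
Existence and uniqueness of $h^\epsilon$ are due to~\cite{BK}, and linear response of a single intermittent map to~\cite{BS,BT,Ko}. Theorem~\ref{thm:LR} confirms the differentiability expected in the introduction of~\cite{BK}. For uniformly expanding maps the corresponding result is in~\cite{ST}. It is the easier of our two problems, since only one-dimensional estimates are involved.
\end{remark}

\section{Uniform propagation of chaos}\label{S:chaos}

Let $x(t)$ evolve by~\eqref{system}, starting from independent coordinates with density $h_0\in\D_1$. Let $h_t$ and $\theta_t$ be given by~\eqref{limit}. For a function $f$ with values in a separable Hilbert space, write $\Var_hf=\int|f-\int fh|^2h$. We can now state our main theorem.

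\begin{theorem}\label{thm:chaos}
There are $\epsilon_0,C>0$ such that the following holds for all $|\epsilon|<\epsilon_0$, $N\ge1$, $t\ge0$ and $h_0\in\D_1$.
\begin{enumerate}
\item For every Borel function $f$ with $|f|\le1$,
\begin{equation}\label{var}
\bigg|\,N\,\E\Big|\frac1N\sum_if(x_i(t))-\int fh_t\Big|^2-\Var_{h_t}f\,\bigg|\le C|\epsilon|.
\end{equation}
\item Let $\Psi$ be a Borel function on $[0,1]^N$ which changes by at most $c_i$ when only its $i$-th argument is changed. Then
\begin{equation}\label{ham}
\Big|\E\Psi(x(t))-\int\Psi\,h_t^{\otimes N}\Big|\le\frac{C|\epsilon|}{\sqrt N}\sum_ic_i.
\end{equation}
In particular, the density of $(x_1(t),\dots,x_n(t))$ is within $C|\epsilon|n/\sqrt N$ of $h_t^{\otimes n}$ in $L^1$.
\end{enumerate}
\end{theorem}

If $f$ is not almost everywhere constant, then $\Var_hf$ is bounded below on the compact set $\D_1$. So for small $\epsilon$ the mean-square deviation in~\eqref{var} is of exact order $1/N$, uniformly in $t$.

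To use Lemma~\ref{lem:pert}, we must separate the weights $w_k(y_i)$ from the fluctuation of the mean field, with which they are correlated. This is the role of the next lemma, proved in Subsection~\ref{pf:conc}. Put
\[
\kappa=\beta/\gamma_+,\qquad\eta=(\alpha-\kappa)/2.
\]
By~\eqref{window}, $\eta>0$.

\begin{lemma}\label{lem:conc}
There are numbers $e_k=e_k(N)\ge0$ with $\sum_ke_k\le C/N$ and the following property. Let $y$ be a random point with density in $\D_N$, and $W_k=\frac1N\sum_iw_k(y_i)$. For every random variable $Z$ on the same probability space with $0\le Z\le K$,
\[
\E[ZW_k]\le C(k+1)^{-1-\eta}\,\E Z+Ke_k.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:chaos}]
Fix $t$. For $s<t$, we use Lemma~\ref{lem:pert} with
\[
\theta^\circ=\theta_s,\qquad\Delta_s=\epsilon m-\theta_s,\qquad U_s=T_{\theta_{t-1}}\circ\dots\circ T_{\theta_{s+1}},\qquad k=t-s-1.
\]
The corresponding admissible maps $F_s^\lambda$ interpolate between the uncoupled map $T_{\theta_s}$ and the coupled map~\eqref{system}. By Proposition~\ref{prop:cone}, both $x(s)$ and $y=F_s^\lambda(x(s))$ have densities in $\D_N$. Set
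\[
Q_s(\lambda)=\E\Psi\big(U_sF_s^\lambda(x(s))\big).
\]
These functions telescope:
\[
Q_0(0)=\int\Psi\,h_t^{\otimes N},\qquad Q_s(1)=Q_{s+1}(0),\qquad Q_{t-1}(1)=\E\Psi(x(t)).
\]
Finally, let $\sigma_t=\max_{s<t}\big(\E|\Delta_s(x(s))|^2\big)^{1/2}$, with $\sigma_0=0$. Note that $|\Delta_s|\le2|\epsilon|$.

\paragraph{A bound in terms of $\sigma_t$.} Let $V(z)=\frac1N\sum_if(z_i)-\int fh_t$ and $\Psi=|V|^2$. Then $Q_0(0)=N^{-1}\Var_{h_t}f\le1/N$, and we may take $\Omega_i=\frac4N(|V|+\frac1N)$. By Lemma~\ref{lem:pert},
\[
|Q_s'(\lambda)|\le C\,\E[ZW_k],\qquad Z=\Big(|\Delta_s(x(s))|+\frac{|\epsilon|}N\Big)\Big(|V(U_sy)|+\frac1N\Big)\le9|\epsilon|.
\]
Let $\bar Q=\sup_{s,\lambda}Q_s(\lambda)\le4$. Since $\E|V(U_sy)|^2=Q_s(\lambda)$, the Cauchy--Schwarz inequality gives $\E Z\le(\sigma_t+|\epsilon|/N)(\bar Q^{1/2}+1/N)$. We apply Lemma~\ref{lem:conc}, integrate in $\lambda$ and sum over $s$. For all $s$ and $\lambda$ this yields
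\begin{equation}\label{closing}
|Q_s(\lambda)-Q_0(0)|\le C\Big(\sigma_t+\frac{|\epsilon|}N\Big)\Big(\bar Q^{1/2}+\frac1N\Big)+\frac{C|\epsilon|}N.
\end{equation}
Taking the supremum and solving the quadratic inequality, we get
\begin{equation}\label{qbar}
\bar Q^{1/2}\le C_2(N^{-1/2}+\sigma_t)
\end{equation}
with a constant $C_2\ge1$ which does not depend on $t$, $N$, $f$ or $\epsilon$.

\paragraph{The bound on $\sigma_t$.} Take $f=\phi$, so that $\Delta_t=\epsilon V$. By~\eqref{qbar} (or by independence, if $t=0$),
\[
\sigma_{t+1}\le\max\big\{\sigma_t,\ C_2|\epsilon|(N^{-1/2}+\sigma_t)\big\}.
\]
If $2C_2\epsilon_0\le1$, induction gives
\begin{equation}\label{sigma}
\sigma_t\le2C_2|\epsilon|N^{-1/2}\qquad\text{for all }t.
\end{equation}
For general $f$, substituting~\eqref{sigma} and~\eqref{qbar} in~\eqref{closing} proves~\eqref{var}.

\paragraph{The second assertion.} Now take $\Omega_i=c_i$. The law of $x(s)$ is exchangeable. Hence in Lemma~\ref{lem:pert} each $w_k(y_i)$ may be replaced by $W_k$. By Lemma~\ref{lem:conc} and~\eqref{sigma},
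\[
|Q_s'(\lambda)|\le C|\epsilon|\Big((k+1)^{-1-\eta}N^{-1/2}+e_k\Big)\sum_ic_i.
\]
Summing over $s<n$, where $0\le n\le t$, we obtain
\begin{equation}\label{lag}
\Big|\E\Psi\big(T_{\theta_{t-1}}\circ\dots\circ T_{\theta_n}(x(n))\big)-\int\Psi\,h_t^{\otimes N}\Big|\le C|\epsilon|\Big(\frac{(1+t-n)^{-\eta}}{\sqrt N}+\frac1N\Big)\sum_ic_i.
\end{equation}
The case $n=t$ is~\eqref{ham}.
\end{proof}

We can now pass to the limit $t\to\infty$ at fixed $N$. This gives the law of large numbers in the form measured in Kaneko's experiments.

\begin{cor}\label{cor:stat}
Estimates~\eqref{var} and~\eqref{ham} hold with $\mu_N$ in place of the law of $x(t)$, and $h^\epsilon$ in place of $h_t$. In particular, for Lebesgue almost every initial condition in $[0,1]^N$,
\[
\lim_{n\to\infty}\frac1n\sum_{t<n}\Big|m(x(t))-\int\phi\,h^\epsilon\Big|^2=\frac{\Var_{h^\epsilon}\phi+O(|\epsilon|)}N,
\]
where the implied constant is independent of $N$.
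\end{cor}

\begin{proof}
Take $h_0=h^\epsilon$, so that $h_t=h^\epsilon$ for all $t$. Average~\eqref{var} and~\eqref{ham} over $t$, and apply Proposition~\ref{prop:acim}. The last statement follows from Birkhoff's theorem, since $\mu_N$ is ergodic and equivalent to Lebesgue measure.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:chaos} does not use autonomy. It remains valid if an arbitrary deterministic forcing of norm at most $\theta_0/2$ is added to the parameter at each time, in both~\eqref{system} and~\eqref{limit}. On the other hand, we do not claim that the rate $n/\sqrt N$ for marginals is optimal. We also do not treat strong coupling, orders $\gamma\ge1$, or couplings which destroy the neutral fixed point.
\end{remark}

\subsection{Proof of Lemma~\ref{lem:conc}}\label{pf:conc}

We have $0\le w_k\le\bar w:=r_k^{\gamma_-}=(k+1)^{-1+\kappa}\le1$. Use the inequality $e^z\le1+2z$ for $z\in[0,1]$, expand the product, and apply~\eqref{moments}. This gives
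\[
\E e^{NW_k/\bar w}\le\E\prod_i\Big(1+\frac{2w_k(y_i)}{\bar w}\Big)\le\exp\Big(\frac{2C_1N(k+1)^{-1-\alpha}}{\bar w}\Big).
\]
Let $p_k=(2C_1+1)(k+1)^{-1-\eta}$. Since $\eta<\alpha$ and $\eta+\kappa=\alpha-\eta$, Markov's inequality yields
\[
\mathbb P(W_k>p_k)\le\exp\big(-N(k+1)^{\eta-\alpha}\big).
\]
We also know that $W_k\le1$ and $\E W_k\le C_1(k+1)^{-1-\alpha}$. Therefore $\E[ZW_k]\le p_k\E Z+Ke_k$, where
\[
e_k=\min\Big\{\exp\big(-N(k+1)^{\eta-\alpha}\big),\ C_1(k+1)^{-1-\alpha}\Big\}.
\]
Use the first expression for $k+1\le N^{1/\alpha}$ and the second for the remaining $k$. Then
\[
\sum_ke_k\le N^{1/\alpha}\exp(-N^{\eta/\alpha})+C/N\le C/N.\qquad\qed
\]

\subsection{Proof of Lemma~\ref{lem:memory}}\label{pf:memory}

We use a coupling argument. Let $\mathcal K$ be the cone of locally Lipschitz functions $\rho\ge0$ on $(0,1]$ with $|D\rho|\le b_1\rho$. Its elements satisfy $x^{b_1}\rho(1)\le\rho(x)\le x^{-b_1}\rho(1)$.

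By~\eqref{LY}, each branch of $\L_\theta$ preserves $\mathcal K$. Moreover, the branch $\tilde\rho=(\rho\circ g_1)g_1'$ satisfies $|D\tilde\rho|\le(1-c/4)b_1\tilde\rho$ and $\tilde\rho\ge c^{1+b_1}\rho(1)$. With $\xi=c^{2+b_1}/4$, it follows that
\[
\L_\theta\rho-\tau\in\mathcal K\qquad\text{for every constant }\tau\in[0,\xi\rho(1)].
\]

Let $\L_0,\L_1,\dots$ be the transfer operators of the factors of $U$. Start from $\rho_0=2+\psi$ and $\hat\rho_0=2+\int\psi$. Both belong to $\mathcal K$ and are bounded by $3$. Define
\[
\rho_{n+1}=\L_n\rho_n-\tau_n,\qquad\hat\rho_{n+1}=\L_n\hat\rho_n-\tau_n,\qquad\tau_n=\xi\min\{\rho_n(1),\hat\rho_n(1)\}.
\]
These functions stay in $\mathcal K$ and have a common integral $z_n$, with $z_{n+1}=z_n-\tau_n$. The norm to be estimated is $\|\rho_k-\hat\rho_k\|_{L^1}\le2z_k$.

On $[c,1]$ we have $\rho_n\le Cz_n$. Hence $\int_0^r\rho_{n+1}\le\int_0^{\bar g(r)}\rho_n+Crz_n$. Iterating, we find that for $\delta\in(0,1)$,
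\[
\delta^{-b_1}\rho_n(1)\ge\int_\delta^1\rho_n\ge z_n-3\bar g^{\,n}(\delta)-C\sum_{j<n}\bar g^{\,j}(\delta)z_{n-1-j}.
\]
The same holds for $\hat\rho_n$. By~\eqref{gbar}, we can fix $\delta$ so that $C\sum_j\bar g^{\,j}(\delta)\le1/2$. Set $\pi_0=1-\xi\delta^{b_1}$ and $\pi_{j+1}=C\xi\delta^{b_1}\bar g^{\,j}(\delta)$. We arrive at
\[
z_{n+1}\le\sum_{j=0}^n\pi_jz_{n-j}+Cr_n,\qquad\pi:=\sum_j\pi_j<1,\qquad\pi_j\le Cr_j.
\]

Write $p=1/\gamma_+>1$. We claim that if $n_0$ is large, then for all $n\ge0$,
\[
\sum_{j=0}^n\pi_j(n-j+n_0)^{-p}\le\frac{1+\pi}2\,(n+1+n_0)^{-p}.
\]
Indeed, split the sum at $j=\delta'(n+n_0)$. The first part is at most $\pi(1-\delta')^{-p}(n+n_0)^{-p}$. The second is at most $C_{\delta'}(n+n_0)^{-p}\sum_{i\ge n_0}i^{-p}$. Choose $\delta'$ small and then $n_0$ large. The claim and induction give $z_n\le C(n+n_0)^{-p}$, as required. \qed

\section{Gaussian fluctuations of the mean field}\label{S:clt}

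In this section we assume that $H=\R^d$ and $\phi(0)=\phi(1)$, as in the example of~\cite{BK}. Fix $\epsilon$, and write $T=T_{\theta^\epsilon}$, $\L=\L_{\theta^\epsilon}$, $\dot\L=\dot\L_{\theta^\epsilon}$ and $h=h^\epsilon$. Let $(x(t))_{t\in\mathbb Z}$ be the stationary process given by~\eqref{system} and $\mu_N$. Put
\[
\xi_t^N(f)=\frac1{\sqrt N}\sum_i\Big(f(x_i(t))-\int fh\Big),\qquad\xi_t^N=\xi_t^N(\phi).
\]
Define $d\times d$ matrices by
\[
K_jv=\int\phi\,\L^{j-1}\dot\L h[v],\qquad j\ge1.
\]
These are the terms of the linear response series $\Gamma_{\theta^\epsilon}$. By~\eqref{kernel}, we may assume that $\epsilon_0\sum_j\|K_j\|<1$. Let $(\zeta_t)$ be the centered stationary Gaussian process with $\E[\zeta_t\zeta_0^\top]=\Cov_h(\phi\circ T^t,\phi)$ for $t\ge0$. It describes the fluctuations of independent copies of $T$.

\begin{theorem}\label{thm:clt}
As $N\to\infty$, the process $(\xi_t^N)_{t\in\mathbb Z}$ converges in finite-dimensional distributions to the Gaussian process $(\xi_t)$ which is the unique $L^2$-bounded solution of
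\[
\xi_t=\zeta_t+\epsilon\sum_{j\ge1}K_j\xi_{t-j}.
\]
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:stat}, $\xi_t^N$ is bounded in $L^2$ uniformly in $N$. Put $\zeta_t^N=\xi_t^N-\epsilon\sum_jK_j\xi_{t-j}^N$. By a Neumann series, $\xi^N$ is recovered from $\zeta^N$ by an absolutely summable convolution which does not depend on $N$. It therefore suffices to prove that $\zeta^N\to\zeta$ in finite-dimensional distributions. We write $o_P(1)$ for terms which tend to zero in probability as $N\to\infty$.

\paragraph{One step.} Let $f$ be Lipschitz on the circle $\R/\mathbb Z$. The function $(x,\theta)\mapsto f(T_\theta x)$ is Lipschitz. For almost every $x$ it is differentiable in $\theta$ at $\theta^\epsilon$. Its gradient $A(x)$ is bounded and satisfies $\int Ah=\int f\dot\L h$. Thus
\[
\varrho_\delta(x)=\sup_{0<|v|\le\delta}|v|^{-1}\big|f(T_{\theta^\epsilon+v}x)-f(Tx)-\langle A(x),v\rangle\big|
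\]
is bounded and tends to zero almost everywhere as $\delta\to0$.

The parameter at time $t$ is $\theta^\epsilon+\epsilon\xi_t^N/\sqrt N$. By Corollary~\ref{cor:stat}, the empirical averages of $A$ and $\varrho_\delta$ converge in probability to $\int Ah$ and $\int\varrho_\delta h$. Letting $N\to\infty$ and then $\delta\to0$, we conclude that
\begin{equation}\label{onestep}
\xi_{t+1}^N(f)=\xi_t^N(f\circ T)+\epsilon\Big\langle\int f\dot\L h,\ \xi_t^N\Big\rangle+o_P(1).
\end{equation}

\paragraph{Iteration.} Fix $v_0,\dots,v_n\in\R^d$, and let $g=\sum_{t=0}^n\langle v_t,\phi\circ T^t\rangle$. From here on, constants may depend on these vectors. All the functions $\phi\circ T^j$ are Lipschitz on the circle, so we may iterate~\eqref{onestep} back to time $-L$. For fixed $L$, we obtain
\[
\sum_{t=0}^n\langle v_t,\zeta_t^N\rangle=\xi_{-L}^N(g\circ T^L)+o_P(1)+\mathcal E_{N,L},\qquad\|\mathcal E_{N,L}\|_{L^2}\le C\sum_{j>L}\|K_j\|.
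\]

\paragraph{Comparison with independent units.} Let $\Psi(z)=\exp\big(\mathrm iN^{-1/2}\sum_j(g(z_j)-\int gh)\big)$. For this function we may take $c_j=C/\sqrt N$. Apply~\eqref{lag} with $h_0=h$ and with a time difference equal to $L$. Averaging over the initial time and using Proposition~\ref{prop:acim}, we get
\[
\Big|\E e^{\mathrm i\xi_{-L}^N(g\circ T^L)}-\int\Psi\,h^{\otimes N}\Big|\le C\big((1+L)^{-\eta}+N^{-1/2}\big).
\]
By the classical central limit theorem, the integral converges to $\exp(-\frac12\Var_hg)$. This is the characteristic function of $\sum_t\langle v_t,\zeta_t\rangle$ at $1$. Let $N\to\infty$ and then $L\to\infty$.
\end{proof}

\end{document}
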